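\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\II}{I\hspace{-0.1cm}I}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\area}{Area}

\title[Iterated convex cores]{Iterated convex cores converge to cores with totally geodesic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Replace the conformal structure at infinity of a convex co-compact hyperbolic 3-manifold by the induced metric on the boundary of its convex core, and repeat. The renormalized volume decreases at each step. If the manifold admits a convex core with totally geodesic boundary, the process converges to such a structure from every starting point. Otherwise it leaves every compact set.
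\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $M$ be the interior of a compact oriented 3-manifold whose boundary $\partial M$ is non-empty and has components of genus at least $2$. Suppose that $M$ carries convex co-compact hyperbolic metrics. Such a metric has three classical boundary invariants: the conformal structure $c$ at infinity, the hyperbolic metric $m$ on the boundary of the convex core, and the bending lamination $l$ of that boundary.

By Ahlfors and Bers, $c$ identifies the deformation space with the Teichm\"uller space $\cT_{\partial M}$. We write $M_c$ for the corresponding manifold. Thurston's conjectures on the other two invariants were proved by Dular and Schlenker. The lamination $l$ determines the manifold off the Fuchsian locus \cite{DS24} (see \cite{Dul26} for cusps), and $m$ gives a second identification of the deformation space with $\cT_{\partial M}$ \cite{DS26}.

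One motivation given in \cite{DS24} is to relate the complex Teichm\"uller theory at infinity to the hyperbolic one on the convex core. This relation is now encoded in a single homeomorphism.

\begin{definition}
The \emph{dome map} $D:\cT_{\partial M}\to\cT_{\partial M}$ sends $c$ to the induced metric on the boundary of the convex core of $M_c$.
\end{definition}

Sullivan showed that $D$ moves points a bounded distance when $\partial M$ is incompressible \cite{Sul81,EM87}, and much work has gone into the size of this bound, see \cite{EMM04,EM05}. This paper determines where the iterates of $D$ go.

\subsection{Results}

We call $M$ acylindrical if $\partial M$ is incompressible and there is no essential annulus.

\begin{theorem}\label{tm:main}
Let $c\in\cT_{\partial M}$.
\begin{enumerate}
\item If $M$ is acylindrical, $D^n(c)$ converges exponentially fast to the unique structure whose convex core has totally geodesic boundary.
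\item If $M$ is an interval bundle over a closed surface, $D^n(c)$ converges doubly exponentially fast to a Fuchsian structure.
\item In all other cases, $D^n(c)$ leaves every compact subset of $\cT_{\partial M}$.
\end{enumerate}
\end{theorem}

The reason is a comparison of volumes, valid for every $M$. Let $V_R(c)$ be the renormalized volume of $M_c$, let $V_C(c)$ be the volume of its convex core, and let $L(c)$ be the length of its bending lamination. Put $A=2\pi|\chi(\partial M)|$.

\begin{theorem}\label{tm:volume}
For all $c\in\cT_{\partial M}$,
\[
V_R(D(c))\;\leq\; V_C(c)-\frac{L(c)}2\;\leq\; V_R(c)-\frac14\Big(L(c)-A\log\Big(1+\frac{L(c)}A\Big)\Big).
\]
In particular $V_R(D(c))<V_R(c)$ unless the bending lamination of $M_c$ vanishes.
\end{theorem}

The inequality on the right concerns one manifold and is essentially due to Bridgeman, Brock and Bromberg \cite{BBB19}. The new one is on the left. It compares two different manifolds, which have the same surface respectively at infinity and on the convex core.

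\begin{corollary}\label{cr:linear}
If $M$ is acylindrical, $D$ is topologically conjugate to the map $x\mapsto x/2$ of Euclidean space.
\end{corollary}

For quasifuchsian manifolds we obtain an analog, for Riemann surfaces, of the arithmetic-geometric mean.

\begin{corollary}\label{cr:mean}
Let $S$ be a closed oriented surface of genus at least $2$. There is a unique continuous map $\mu:\cT_S\times\cT_S\to\cT_S$ such that $\mu(X,X)=X$ and $\mu(c_+,c_-)=\mu(m_+,m_-)$ for every quasifuchsian manifold with conformal structures $c_\pm$ and convex core metrics $m_\pm$. It is symmetric and equivariant under the mapping class group.
\end{corollary}

The closest earlier result is that of Bridgeman, Bromberg and Vargas Pallete \cite{BBV23}, who proved the analog of Theorem \ref{tm:main}(1) for the Weil--Petersson gradient flow of $V_R$. We borrow from them the idea of ruling out pinching through a finite-dimensional model for the short curves. The map $D$ is not defined through $V_R$ and its steps are not small, so both the monotonicity and the model require different arguments. Unlike the theorems of \cite{DS24,DS26}, the results above do not, to our knowledge, settle a previously stated conjecture.

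\subsection{Main ideas of the proof}

\subsubsection{Monotonicity}
Fix a hyperbolic metric $m$. For each $r>0$, the metric $\cosh^2(r)\,m$ is induced on the boundary of a unique convex hyperbolic manifold. As $r$ goes from $0$ to $\infty$, these manifolds interpolate between the two which Theorem \ref{tm:volume} compares. The Schl\"afli formula shows that their dual volume, suitably normalized, decreases. Volumes bounded by constant curvature surfaces in a fixed manifold were related to $V_R$ by Mazzoli \cite{Maz}. Here the boundary metric is fixed up to scale, and the manifold varies.

\subsubsection{Thin parts}
Monotonicity gives $L(D^n(c))\to0$ in cases (1) and (2), but the bending could still concentrate along shrinking curves. Near such a curve the domain of discontinuity looks like a logarithmic spiral. We show that passing to the dome of a spiral reduces its twisting by a factor of at least $\pi/2$, and deduce the following. Here $\nu(c)$ is the supremum of the hyperbolic norm of the Schwarzian derivative at infinity of $M_c$.

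\begin{lemma}\label{lm:round}
If $M$ is acylindrical or $M=S\times\R$, then $\nu(D^n(c))\to0$ for all $c$.
\end{lemma}

\subsubsection{Convergence}
When $\nu$ is small, $D$ behaves like an average. Let $d$ be the Teichm\"uller distance.

\begin{lemma}\label{lm:midpoint}
There are universal constants $\delta_0,C>0$ with the following property. Let $X,Y\in\cT_S$ with $d(X,Y)\leq\delta_0$. Let $m$ be the metric on either side of the convex core of the quasifuchsian manifold with conformal structures $X,Y$. Then, for any Bers embedding $\beta$ of $\cT_S$,
\[
\Big\|\beta(m)-\frac{\beta(X)+\beta(Y)}2\Big\|_\infty\leq C\,d(X,Y)^2 .
\]
\end{lemma}

\subsection{Further questions}

In case (3) with incompressible boundary, one may expect the iteration to pinch the characteristic annuli and to find the totally geodesic structure on the acylindrical pieces. We do not prove this. It is also natural to ask whether every non-constant backward orbit of $D$ converges to a boundary point of the deformation space.

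\section{Background material}

\subsection{Domes}

Let $U$ be a simply connected hyperbolic domain in the Riemann sphere. Its \emph{dome} is the boundary of the hyperbolic convex hull of the complement of $U$, counted twice if this hull is planar. With its path metric it is isometric to $\HH^2$, and $U$ maps to it by the nearest point retraction.

\begin{theorem}[Sullivan, Epstein--Marden \cite{Sul81,EM87}, see also \cite{BC10}]\label{tm:sullivan}
There is a universal $Q>1$ and a homeomorphism from $U$ to its dome which is $Q$-quasiconformal, $Q$-bi-Lipschitz, equivariant under the M\"obius transformations preserving $U$, and at distance at most $Q$ from the nearest point retraction.
\end{theorem}

The dome depends continuously on the domain \cite{EM87,KP94}. If pointed domains converge in the sense of Carath\'eodory, then, after normalizing the identifications of their domes with $\HH^2$, the retractions converge locally uniformly and the bending measures converge weakly. The bending measure vanishes only for a round disk.

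The map $D$ is continuous \cite{KS95}. If $\partial M$ is incompressible, $L$ is bounded on $\cT_{\partial M}$ \cite{Bri98}. When the convex core is a surface with boundary, we follow the usual convention that it is doubled and bent by $\pi$ along its boundary.

\subsection{Volumes}\label{ssc:volumes}

Let $N\subset M_c$ be compact and geodesically convex, with smooth boundary. Let $I$ and $\II$ be the fundamental forms of $\partial N$, $B\geq0$ its shape operator, $H=\operatorname{tr}B$, and $K=\det B-1$ its curvature. The \emph{dual volume} of $N$ is
\[
V^*(N)=V(N)-\frac12\int_{\partial N}H\,da .
\]
For the convex core it is $V_C-L/2$. It is non-increasing under inclusion \cite{Maz21}. Under a smooth deformation of the hyperbolic metric on $N$, the Schl\"afli formula \cite{RS99} gives
\begin{equation}\label{eq:schlafli}
\dot V^*=\frac14\int_{\partial N}\langle \dot I,\II-HI\rangle\,da .
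\end{equation}

The following facts can be found in \cite{KS08,Sch13,BBB19}. The metric $I^*=I((1+B)\cdot,(1+B)\cdot)$, transported to infinity along normal rays, lies in the conformal class $c$ and has curvature $K/\det(1+B)$. It records the horoballs tangent to $N$ from outside, so that $N_1\subset N_2$ if and only if $I_1^*\leq I_2^*$.

Write $c$ also for the hyperbolic metric at infinity. For $t$ large, locally uniformly in $c$, there is a strictly convex domain $E_t$ with $I^*=e^{2t}c$. The surfaces $\partial E_t$ are equidistant, with induced metrics
\begin{equation}\label{eq:epstein}
\tfrac14\,c\big((e^t+e^{-t}B^*)\cdot,(e^t+e^{-t}B^*)\cdot\big).
\end{equation}
Here $B^*$ has eigenvalues $1\pm2p$, where $p\leq\nu(c)$ is the pointwise norm of the Schwarzian derivative. Their area form is $(\cosh^2t-e^{-2t}p^2)\,da_c$, and their curvature is $-1/(\cosh^2t-e^{-2t}p^2)$. The renormalized volume is
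\[
V_R(c)=V(E_t)-\frac14\int_{\partial E_t}H\,da-\frac{At}2 .
\]
It is independent of $t$ and smooth in $c$. The integral of $H$ is the derivative of the area, so
\begin{equation}\label{eq:dualE}
V^*(E_t)=V_R(c)+F(t)-\frac{e^{-2t}}2\int p^2\,da_c,
\qquad\text{where } F(t)=A\Big(\frac t2-\frac{\sinh 2t}4\Big).
\end{equation}

Finally, the functional $V-\frac14\int H$, seen as a function of $I^*$ with fixed area, is maximal at constant curvature. This reads
\begin{equation}\label{eq:W}
V(N)-\frac14\int_{\partial N}H\,da\leq V_R(c)+\frac A4\log\frac{\area(I^*)}A .
\end{equation}
The inequality also holds for the convex core, with $\int H\,da=L$ and $\area(I^*)=A+L$, see \cite[\S3]{BBB19}.

\subsection{Constant curvature surfaces}

\begin{theorem}[Labourie \cite{Lab91,Lab92}, Schlenker \cite{Sch06}]\label{tm:K}
For $r>0$, the manifold $M_c$ contains a unique compact convex domain $N_r(c)$ whose boundary has constant curvature $-1/\cosh^2r$. Write the induced metric as $\cosh^2(r)\,D_r(c)$. Then $D_r$ is a diffeomorphism of $\cT_{\partial M}$, and $D_r(c)\to D(c)$ as $r\to0$.
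\end{theorem}

These domains depend smoothly on $(r,c)$, see \cite{Maz}.

\section{Monotonicity}

We first locate $N_r(c)$ for large $r$. Some precision is needed, because $F'(r)$ grows like $e^{2r}$.

\begin{lemma}\label{lm:barrier}
For $c$ in a compact set, there is a constant $C$ such that, for $r$ large,
\[
E_r\subset N_r(c)\subset E_{r+Ce^{-4r}} .
\]
Moreover $D_r^{-1}(m)\to m$ as $r\to\infty$, for every $m\in\cT_{\partial M}$.
\end{lemma}

\begin{proof}
On $\partial N_r(c)$ we have $\det B=\tanh^2r$, hence $\det(1+B)\geq(1+\tanh r)^2$. So the curvature of $I^*$ is at least $-e^{-2r}$. Write $I^*=e^{2u}c$. At a minimum of $u$ this curvature is at most $-e^{-2u}$. Therefore $u\geq r$ everywhere, which is the first inclusion.

Let $t\geq r$ be minimal with $N_r(c)\subset E_t$. At a point of contact, the shape operator of $\partial N_r(c)$ is at least that of $\partial E_t$, which is positive. Comparing curvatures gives
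\[
\cosh^2t-e^{-2t}p^2\leq\cosh^2r ,
\]
so $t-r=O(e^{-4r})$.

Nearest point projections to convex sets are $1$-Lipschitz. The marked length spectrum of $\partial N_r(c)$ therefore lies between those of $\partial E_r$ and $\partial E_t$. By \eqref{eq:epstein}, $D_r$ converges locally uniformly to the identity. By degree theory, any small ball around $m$ contains a preimage of $m$ once $r$ is large. Since $D_r$ is injective, the last claim follows.
\end{proof}

\begin{lemma}\label{lm:HJ}
For all $r>0$ and all $c$, we have $V_R(D_r(c))\leq V^*(N_r(c))-F(r)$.
\end{lemma}

\begin{proof}
Fix $m$, put $c_r=D_r^{-1}(m)$, and consider
\[
v(r)=V^*(N_r(c_r))-F(r).
\]
We must show that $v(r)\geq V_R(m)$ for all $r$.

Up to isotopy the boundary metric is $I=\cosh^2(r)\,m$, so $\dot I=2\tanh(r)\,I$. Its area is $A\cosh^2r$, and $F'(r)=-A\sinh^2r$. Formula \eqref{eq:schlafli} gives
\[
v'(r)=-\frac{\tanh r}2\int_{\partial N_r(c_r)}(H-2\tanh r)\,da .
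\]
Since $H\geq2\sqrt{\det B}=2\tanh r$, the function $v$ is non-increasing.

As $r\to\infty$ we have $c_r\to m$. Lemma \ref{lm:barrier}, the monotonicity of $V^*$ and \eqref{eq:dualE} give
\[
v(r)\geq V_R(c_r)+F(r+Ce^{-4r})-F(r)-O(e^{-2r})=V_R(c_r)-O(e^{-2r}).
\]
The right side tends to $V_R(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:volume}]
The domain $N_r(c)$ contains the convex core, so Lemma \ref{lm:HJ} gives
\[
V_R(D_r(c))\leq V_C(c)-\frac{L(c)}2-F(r).
\]
Letting $r\to0$ proves the first inequality. The second is \eqref{eq:W} for the convex core.
\end{proof}

\begin{lemma}\label{lm:L}
If $\partial M$ is incompressible, then along every forward orbit of $D$ the volume $V_C$ is bounded and $L$ tends to $0$.
\end{lemma}

\begin{proof}
Since $L$ is bounded and $V_R\geq V_C-L/2$, the non-increasing sequence $V_R(D^n(c))$ is bounded below, and $V_C(D^n(c))$ is bounded above. The successive drops of $V_R$ tend to $0$. By Theorem \ref{tm:volume}, so does $L$.
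\end{proof}

\section{Thin parts}

In this section $M$ is acylindrical or equal to $S\times\R$. The goal is Lemma \ref{lm:round}.

\subsection{The torus of a short curve}

Let $\gamma\in\pi_1M$ be represented by an essential simple closed curve on $\partial M$. It is primitive. It preserves exactly one component $\Omega_1$ of the domain of discontinuity if $M$ is acylindrical, and two components $\Omega_1,\Omega_2$ if $M=S\times\R$.

Normalize so that $\gamma(z)=e^\lambda z$ with $\re\lambda>0$. We choose $\lambda$ so that $\log\gamma(z)=\log z+\lambda$ for a branch of the logarithm on $\Omega_1$. The coordinate $z=e^{\lambda\zeta}$ identifies $\C^*/\langle\gamma\rangle$ with
\[
T=\C/(\Z+\omega\Z),\qquad \omega=2\pi i/\lambda .
\]
The quotients $\Omega_j/\langle\gamma\rangle$ are disjoint annuli in $T$, hence both homotopic to a horizontal circle. Their moduli are $h_j=\pi/\ell_j$, where $\ell_j$ is the length of the corresponding curve for the metric $c$. Set $h_2=0$ in the acylindrical case, and
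\[
h=h_1+h_2,\qquad \varphi=\frac{\min(h_1,h_2)}h,\qquad s=\frac{\re\omega}{\im\omega}=\frac{\im\lambda}{\re\lambda}.
\]
A Fuchsian group has $s=0$ and $\varphi=1/2$.

\begin{lemma}\label{lm:torus}
For every $V$ there is $C$ such that the following holds when $V_C(c)\leq V$ and $h$ is large enough. The annuli $\Omega_j/\langle\gamma\rangle$ contain maximal straight horizontal annuli, possibly empty, of widths $w_j\leq h_j$, and
\[
h\leq\im\omega\leq w_1+w_2+C .
\]
\end{lemma}

\begin{proof}
The first inequality is Gr\"otzsch's. Let $Y\subset\R/(\im\omega)\Z$ be the set of heights of limit points in $T$. An interval of its complement gives a horizontal annulus in the image of a $\gamma$-invariant component. Each component accounts for at most one such interval, since two disjoint core curves of an annulus bound a sub-annulus. So $Y$ consists of at most two intervals, and it remains to bound its length.

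Give the point $(e^{\lambda\zeta},|\lambda e^{\lambda\zeta}|\,y)$ of the upper half-space the coordinates $(\zeta,y)$. We have $|\lambda|\leq2\pi/h$. As $h\to\infty$, these coordinates converge to standard upper half-space coordinates on regions of bounded size, uniformly in the position of $\zeta$. For a large universal $R$, the region $R\leq y\leq2R$ thus lies in the Margulis tube of $\gamma$, and $T\times[R,2R]$ embeds in $M_c$.

Each horizontal line with height in $Y$ contains limit points spaced by $1$. In standard coordinates, the ideal boundary of any half-space containing $(\zeta,y)$ contains a Euclidean disk of radius $y$ within distance $3y$ of $\zeta$. Hence $(\zeta,y)$ lies in the convex hull of the limit set whenever $R\leq y\leq2R$ and the $10R$-neighborhood of $\im\zeta$ lies in $Y$. So $V_C(c)$ is at least a universal positive multiple of $|Y|-40R$.
\end{proof}

\subsection{Domes of spirals}

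Domes of logarithmic spirals were used by Epstein and Markovic \cite{EM05} to disprove the $K=2$ conjecture. We need an estimate on their twisting.

Let $\re\lambda>0$, $s=\im\lambda/\re\lambda$ and $0<b\leq\im(2\pi i/\lambda)$. The domain
\[
U=\{e^{\lambda\zeta}\;:\;0<\im\zeta<b\}
\]
is invariant under the flow $\zeta\mapsto\zeta+t$, $t\in\R$. Identify its dome conformally with a strip $\{0<\im\zeta'<b'\}$ on which the flow is again translation at unit speed. The retraction has boundary values $x\mapsto x+a_0$ and $x+ib\mapsto x+a_1+ib'$. Put $\theta=a_1-a_0$.

\begin{lemma}\label{lm:spiral}
We have
\[
|\theta+sb|\leq\frac2\pi\,|s|\,b' .
\]
If $s=0$, then $b'=(\pi/\lambda)\sin\min(\lambda b/2,\pi/2)$.
\end{lemma}

\begin{proof}
Let $\ell=\pi/b'$ be the speed of the flow along its axis in the dome.

Suppose first that $s\neq0$. No round disk in $U$ has $0$ on its boundary, so the axis is not contained in a leaf or in a flat piece. It is therefore crossed by a leaf of the bending lamination. The images of this leaf under the flow fill the dome, which is thus a smooth ruled surface.

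The endpoints of the leaf differ by $k+ib$ in the coordinate $\zeta$, and by $k'+ib'$ in the coordinate $\zeta'$, with $k'-k=\theta$. Write
\[
w=x+iy=\frac{\lambda(k+ib)}2,\qquad u+\frac{i\pi}2=\frac{\ell(k'+ib')}2 .
\]
Then $k-sb=2x/\re\lambda$ and $k'=2u/\ell$, so
\begin{equation}\label{eq:slope}
\frac{\theta+sb}{b'}=\frac2\pi\Big(u-\frac{x\ell}{\re\lambda}\Big).
\end{equation}

After multiplying $z$ by a constant, the leaf goes from $e^{-w}$ to $e^w$. In the coordinate $\xi=(z-e^{-w})/(z-e^w)$, the generator $\lambda z\partial_z$ of the flow is
\[
-\frac{\lambda}{2\sinh w}\big(e^{-w}-2\xi\cosh w+e^w\xi^2\big)\partial_\xi .
\]
So the component of this Killing field along the leaf is $\re(\lambda\coth w)$. Its normal part has squared norm $(|q|\cosh2t-\re q)/2$, where $q=\lambda^2/\sinh^2w$ and $t$ is arclength from a suitable point.

The same quantities can be computed in the intrinsic metric of the dome. This amounts to replacing $(\lambda,w)$ by $(\ell,u+i\pi/2)$. With $\kappa=\ell/\cosh u$, comparison gives
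\begin{equation}\label{eq:match}
\lambda^2=-\kappa^2\sinh^2w,\qquad \re(\lambda\coth w)=\kappa\sinh u .
\end{equation}
Hence
\[
\re\lambda=\kappa\cosh x\,|\sin y|,\qquad |\im\lambda|=\kappa\,|\sinh x\cos y|,\qquad \sinh u=\sinh x\,|\sin y| .
\]
Since $s\neq0$, the numbers $u$ and $x$ have the same sign and $0<|u|<|x|$. We may assume them positive. Then
\[
|s|=\frac{\sinh x\,\sqrt{\sinh^2x-\sinh^2u}}{\cosh x\sinh u},
\qquad
\frac{x\ell}{\re\lambda}-u=\frac{x\sinh x\cosh u-u\sinh u\cosh x}{\cosh x\sinh u}.
\]
The second numerator is positive and bounded by the first, because it equals
\[
\frac{(x-u)\sinh(x+u)+(x+u)\sinh(x-u)}2\leq\sinh(x+u)\sinh(x-u)=\sinh^2x-\sinh^2u .
\]
With \eqref{eq:slope}, this proves the inequality.

If $s=0$, then $U$ is a sector of angle $\lambda b$, and its symmetry under inversion gives $\theta=0$. If $\lambda b\geq\pi$, the geodesic from $0$ to $\infty$ lies in the dome and $\ell=\lambda$. Otherwise the leaves have $w=i\lambda b/2$, and \eqref{eq:match} gives $\ell=\lambda/\sin(\lambda b/2)$.
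\end{proof}

\subsection{One step of the iteration}

A prime on $\omega,h_j,h,s,\varphi$ denotes the same quantity for $D(c)$. By Theorem \ref{tm:sullivan}, $h_j/Q\leq h_j'\leq Qh_j$.

\begin{lemma}\label{lm:step}
Along any sequence of pairs $(c,\gamma)$ with $V_C(c)$ bounded and $h\to\infty$:
\begin{enumerate}
\item $\limsup\big(|s'|-\frac23|s|\big)\leq0$;
\item if $s\to0$ and $h_j/h\to b_j$, then $h_j'/h\to\frac12\sin\big(\pi\min(b_j,\frac12)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may pass to subsequences. Assume that $s\to s_\infty\in[-\infty,\infty]$ and $h_j/h\to b_j$. Put $\eta=\im\omega$. By Lemma \ref{lm:torus}, $\eta/h\to1$ and $w_j/\eta\to b_j$.

The map of Theorem \ref{tm:sullivan} induces a $Q$-quasiconformal conjugacy between the groups of $M_c$ and $M_{D(c)}$. It lifts to a map $\Phi:\C\to\C$ with
\[
\Phi(\zeta+1)=\Phi(\zeta)+1,\qquad \Phi(\zeta+\omega)=\Phi(\zeta)+\omega' .
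\]
Put the origin on the lower edge of the widest straight strip, and normalize $\Phi(0)=0$. The maps $\zeta\mapsto\Phi(\eta\zeta)/\eta$ subconverge to a $Q$-quasiconformal map $G$ which commutes with all real translations. So $G(x+iy)=x+g(y)$. Subtracting the integer part of $\re\omega$ from $\omega$, we find
\begin{equation}\label{eq:g}
\frac{\omega'-\re\omega}\eta\to g(1)-g(0).
\end{equation}

In the rescaled coordinate, the lifts of the $\Omega_j$ with $b_j>0$ converge in the sense of Carath\'eodory to horizontal strips of widths $b_j$. Indeed, the edges of the maximal straight strips contain limit points spaced by $1/\eta$. The closures of the limit strips tile $\{0\leq\im\zeta\leq1\}$. Since $\lambda\eta=2\pi i/(s+i)$, each such $\Omega_j$ converges, after an affine change of the coordinate $z$, to a domain $U_j$. If $s_\infty$ is finite, $U_j$ is the spiral with parameters $2\pi i/(s_\infty+i)$ and $b_j$. Otherwise it is a Euclidean strip of width $b_j$.

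By the definition of $D$, the image under $\Phi$ of the lift of $\Omega_j$, with its Poincar\'e metric, is the dome of $\Omega_j$. Moreover $\Phi$ is within distance $Q$ of the retraction. By the continuity of domes, the image under $G$ of the $j$-th strip is the dome of $U_j$, and $G$ has the same boundary values as its retraction. Thus $g$ increases by $\theta_j+ib_j'$ across this strip, in the notation of Lemma \ref{lm:spiral}, and $h_j'/\eta\to b_j'$. For $s_\infty=0$ this proves (2) when $b_j>0$. When $b_j=0$, use $h'_j\leq Qh_j$.

If $s_\infty$ is finite, \eqref{eq:g} and $\sum b_j=1$ give
\[
\frac{\omega'}\eta\to\sum_{b_j>0}\big(\theta_j+s_\infty b_j+ib_j'\big).
\]
Lemma \ref{lm:spiral} then shows that $\lim|s'|\leq\frac2\pi|s_\infty|$.

If $s_\infty$ is infinite, the axis of the dome of $U_j$ is a horizontal line at height $b_j/2$. The flow has speed $2/b_j$ there, so $b_j'=\pi b_j/2$. By \eqref{eq:g}, $\im\omega'/\eta\to\pi/2$ and $\re\omega'=\re\omega+O(\eta)$. Hence $s'/s\to2/\pi$. In both cases (1) follows from $2/\pi<2/3$.
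\end{proof}

\subsection{Proof of Lemma \ref{lm:round}}

Let $c_n=D^n(c)$. By Lemma \ref{lm:L}, the volumes $V_C(c_n)$ are bounded and $L(c_n)\to0$.

\medskip
\emph{Thick points.} Take base points in the domains of discontinuity at which the injectivity radius of $c_n$ is bounded below. By Theorem \ref{tm:sullivan}, the same holds at their retractions on the domes. The length of the bending lamination in a ball of any fixed radius about these points is then $O(L(c_n))$. So every Carath\'eodory limit of the normalized components is a round disk.

\medskip
\emph{Choice of constants.} Fix $\delta\in(0,1/4)$. By Lemma \ref{lm:step}(2), when $s$ is small and $h$ is large,
\[
\frac{h'}h\ \text{ is close to }\ \frac{1+\sin\pi\varphi}2,\qquad
\varphi'\ \text{ is close to }\ f(\varphi)=\frac{\sin\pi\varphi}{1+\sin\pi\varphi}.
\]
The function $f$ is increasing on $[0,\frac12]$. Since $\sin\pi\varphi\geq2\varphi$, it satisfies $f(\varphi)>\varphi$ on $(0,\frac12)$. So there are $\epsilon\in(0,\delta)$, $\alpha>0$ and $h_0$ such that, along the orbit, whenever $|s|\leq\epsilon$ and $h\geq h_0$:
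\begin{enumerate}
\item[(a)] if $\varphi\geq\frac12-\delta$, then $\varphi'\geq\frac12-\delta$;
\item[(b)] if $\frac1{20}\leq\varphi\leq\frac12-\delta$, then $\varphi'\geq\varphi+\alpha$;
\item[(c)] if $\varphi\leq\frac1{20}$, then $h'\leq\frac23h$.
\end{enumerate}
By Lemma \ref{lm:step}(1), after increasing $h_0$ we also have, for all values of $s$:
\begin{enumerate}
\item[(d)] if $h\geq h_0$, then $|s'|\leq\max(\epsilon,\frac34|s|)$.
\end{enumerate}
Call $\gamma$ \emph{balanced} if $|s|\leq\epsilon$ and $\varphi\geq\frac12-\delta$. Call it \emph{active} if $h\geq h_0$ and it is not balanced. In the acylindrical case no curve is balanced.

\medskip
\emph{Curves of intermediate length.} We claim that, if $h_0$ is large enough, there is $n_0$ such that every curve with $h_0\leq h\leq Qh_0$ at a time $n\geq n_0$ is balanced.

Take a sequence of such curves with $n\to\infty$, and say $h_1\geq h_2$. The points of the geodesic of length $\ell_1$ are thick. So $\Omega_1$ converges to a round disk and $\lambda-\ell_1\to0$, that is, $\omega-2ih_1\to0$. Thus $s\to0$, and Lemma \ref{lm:torus} gives $2h_1\leq h+C+o(1)$. It follows that $\varphi\geq\frac12-C/(2h_0)-o(1)$, which proves the claim.

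\medskip
\emph{Active curves disappear.} Let $n\geq n_0$. A curve which is not active at time $n$ is not active at time $n+1$. If $h\geq h_0$, this follows from (a) and (d). If $h<h_0$, then $h'<Qh_0$ and the claim applies.

Only finitely many curves are active at time $n_0$. Suppose that one of them stays active forever. By (d), it eventually has $|s|\leq\epsilon$ at all times. By (c), it cannot then keep $\varphi\leq\frac1{20}$, since $h\geq h_0$. Once $\varphi\geq\frac1{20}$, it becomes balanced in finitely many steps by (b). This is a contradiction. So no curve is active for $n$ large.

\medskip
\emph{Conclusion.} Choose points where the norm of the Schwarzian derivative equals $\nu(c_n)$, and take a subsequential limit $\psi$ of the Riemann maps normalized at these points. If the points are thick, $\psi$ is M\"obius.

Otherwise they lie deep in the collars of curves with $h\to\infty$, which are balanced. The corresponding cyclic groups converge to a one-parameter group of isometries of $\HH^2$ which preserves the Schwarzian derivative of $\psi$. If this group is parabolic, the Schwarzian is constant in a half-plane coordinate, and it vanishes by Nehari's bound.

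If the group is hyperbolic, the points stay at bounded distance from the closed geodesics. The limit domain is then a spiral as in the proof of Lemma \ref{lm:step}. Up to M\"obius maps, $\psi(z)=z^a$ with
\[
a=\frac{2b_j}{1-is_\infty}=1+O(\delta).
\]
Its Schwarzian has norm at most $|1-a^2|/2$. In all cases $\limsup\nu(c_n)=O(\delta)$, and $\delta$ was arbitrary. \qed

\section{Convergence}

\begin{proof}[Proof of Lemma \ref{lm:midpoint}]
By symmetry we may assume that $m$ faces $X$. Let $\delta=d(X,Y)$, let $l$ be the bending lamination on this side, and let $\|l\|$ be the supremum of its measure on geodesic arcs of length $1$. We first check that $\|l\|=O(\delta)$.

Let $o$ be a point of the dome. Since the limit set is connected, it contains three points whose visual distances from $o$ are bounded below. Send them to three fixed points on the equator of the Klein model. Then $o$ is at bounded distance from the center.

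The limit set is the image of the equator by an $e^{2\delta}$-quasiconformal map fixing these three points, and such a map is $O(\delta)$-close to the identity. Hence, over any fixed smaller equatorial disk and for $\delta$ small, the dome is the graph of a concave or convex function of size $O(\delta)$. The Laplacian of such a function has mass $O(\delta)$ on compact subsets. This mass is comparable to the length of the bending lamination, which is therefore $O(\delta)$ in the ball of radius $2$ about $o$. Every leaf crossing a unit arc issued from $o$ has length at least $2$ in that ball. So $\|l\|=O(\delta)$.

There is a universal $\rho>0$ such that the quakebend of $m$ along $tl$ is quasifuchsian for all complex $t$ with $|t|<R=\rho/\|l\|$, and it depends holomorphically on $t$ \cite{EM87,EMM06}. Let $P(t)\in\cT_S$ be its upper conformal structure. For $\delta_0$ small we have $R>2$. Then $P(0)=m$ and $P(i)=X$. Complex conjugation of $t$ exchanges the two ends, so $P(-i)=Y$.

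The map $\beta\circ P$ is holomorphic and universally bounded on the disk of radius $R$. By Cauchy's estimates,
\[
\beta(P(i))+\beta(P(-i))-2\beta(P(0))=O(R^{-2})=O(\delta^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}]
Let $c_n=D^n(c)$. Suppose first that $M$ is acylindrical or $M=S\times\R$. Let $\sigma:\cT_{\partial M}\to\cT_{\partial M}$ be the skinning map followed by reversal of orientation. The cover of $M_c$ associated to a boundary component is quasifuchsian, and its conformal structures are the corresponding components of $c$ and $\sigma(c)$. By Lemma \ref{lm:round} and the Ahlfors--Weill extension,
\[
\delta_n:=d(c_n,\sigma(c_n))\to0 .
\]

(1) If $M$ is acylindrical, $\sigma$ is $k$-Lipschitz for some $k<1$ \cite{McM90}. Its fixed point $c_*$ is the structure with totally geodesic core boundary. We have $d(c_n,c_*)\leq\delta_n/(1-k)$, so $c_n\to c_*$. By Lemma \ref{lm:midpoint}, $D$ is differentiable at $c_*$, with
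\begin{equation}\label{eq:derivative}
dD=\tfrac12(\mathrm{id}+d\sigma).
\end{equation}
This operator has Teichm\"uller norm at most $(1+k)/2<1$, so the convergence is exponential.

(2) If $M=S\times\R$, write $c_n=(X_n,Y_n)$. Then $\sigma$ exchanges the two factors and $\delta_n=d(X_n,Y_n)$. Let $\beta$ be the Bers embedding centered at $X_n$. Near the origin, its norm is comparable to the Teichm\"uller distance with universal constants. For $n$ large, Lemma \ref{lm:midpoint} shows that both $\beta(X_{n+1})$ and $\beta(Y_{n+1})$ equal $\beta(Y_n)/2+O(\delta_n^2)$. So, for a universal $C$,
\begin{equation}\label{eq:quadratic}
\delta_{n+1}\leq C\delta_n^2,\qquad d(c_n,c_{n+1})\leq C\delta_n .
\end{equation}
Hence $c_n$ converges doubly exponentially fast to a point of the diagonal. A twisted interval bundle is double covered by a product, and $D$ commutes with passing to this cover, so the same conclusion holds.

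(3) For general $M$, suppose that the orbit has an accumulation point $c_*$. The sequence $V_R(c_n)$ is monotone, and $D$ and $V_R$ are continuous, so $V_R(D(c_*))=V_R(c_*)$. By Theorem \ref{tm:volume}, $L(c_*)=0$. The convex core of $M_{c_*}$ is then either a 3-manifold with totally geodesic boundary or a closed totally geodesic surface. So $M$ falls under case (1) or (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:linear}]
An acylindrical manifold has no Fuchsian structure, so $D$ is a $C^1$ diffeomorphism by \cite[Theorems 1.1 and 1.2]{DS26}. The operator \eqref{eq:derivative} is a contraction, and it has positive determinant because $\|d\sigma\|<1$. By the Hartman--Grobman theorem and the topological classification of linear contractions, $D$ is conjugate near $c_*$ to $x\mapsto x/2$. Both maps are homeomorphisms all of whose orbits converge to the fixed point, so the conjugacy extends globally by iteration.
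\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:mean}]
Define $\mu$ by $\lim D^n(X,Y)=(\mu(X,Y),\mu(X,Y))$. The estimates \eqref{eq:quadratic} hold on a uniform neighborhood of the diagonal, which every orbit enters. So the convergence is locally uniform and $\mu$ is continuous. It is invariant under $D$, and it inherits symmetry and equivariance from $D$. Any continuous $D$-invariant map is determined by its values on the diagonal, which gives uniqueness.
\end{proof}

\begin{thebibliography}{EMM06}

\bibitem[BBB19]{BBB19} M. Bridgeman, J. Brock and K. Bromberg, Schwarzian derivatives, projective structures, and the Weil--Petersson gradient flow for renormalized volume, \emph{Duke Math. J.} 168 (2019).

\bibitem[BBV23]{BBV23} M. Bridgeman, K. Bromberg and F. Vargas Pallete, Convergence of the gradient flow of renormalized volume to convex cores with totally geodesic boundary, \emph{Compos. Math.} 159 (2023).

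\bibitem[BC10]{BC10} M. Bridgeman and R. Canary, The Thurston metric on hyperbolic domains and boundaries of convex hulls, \emph{Geom. Funct. Anal.} 20 (2010).

\bibitem[Bri98]{Bri98} M. Bridgeman, Average bending of convex pleated planes in hyperbolic three-space, \emph{Invent. Math.} 132 (1998).

\bibitem[DS24]{DS24} B. Dular and J.-M. Schlenker, Convex co-compact hyperbolic manifolds are determined by their pleating lamination, arXiv preprint, March 2024.

\bibitem[DS26]{DS26} B. Dular and J.-M. Schlenker, Convex co-compact hyperbolic manifolds are determined by the induced metric on the boundary of their convex core, arXiv:2612.00396.

\bibitem[Dul26]{Dul26} B. Dular, Bending parameterization of geometrically finite hyperbolic manifolds, arXiv:2609.29450.

\bibitem[EM87]{EM87} D. B. A. Epstein and A. Marden, Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces, in \emph{Analytical and geometric aspects of hyperbolic space}, Cambridge Univ. Press, 1987.

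\bibitem[EM05]{EM05} D. B. A. Epstein and V. Markovic, The logarithmic spiral: a counterexample to the $K=2$ conjecture, \emph{Ann. of Math.} 161 (2005).

\bibitem[EMM04]{EMM04} D. B. A. Epstein, A. Marden and V. Markovic, Quasiconformal homeomorphisms and the convex hull boundary, \emph{Ann. of Math.} 159 (2004).

\bibitem[EMM06]{EMM06} D. B. A. Epstein, A. Marden and V. Markovic, Complex earthquakes and deformations of the unit disk, \emph{J. Differential Geom.} 73 (2006).

\bibitem[KP94]{KP94} R. Kulkarni and U. Pinkall, A canonical metric for M\"obius structures and its applications, \emph{Math. Z.} 216 (1994).

\bibitem[KS95]{KS95} L. Keen and C. Series, Continuity of convex hull boundaries, \emph{Pacific J. Math.} 168 (1995).

\bibitem[KS08]{KS08} K. Krasnov and J.-M. Schlenker, On the renormalized volume of hyperbolic 3-manifolds, \emph{Comm. Math. Phys.} 279 (2008).

\bibitem[Lab91]{Lab91} F. Labourie, Probl\`eme de Minkowski et surfaces \`a courbure constante dans les vari\'et\'es hyperboliques, \emph{Bull. Soc. Math. France} 119 (1991).

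\bibitem[Lab92]{Lab92} F. Labourie, M\'etriques prescrites sur le bord des vari\'et\'es hyperboliques de dimension 3, \emph{J. Differential Geom.} 35 (1992).

\bibitem[Maz19]{Maz} F. Mazzoli, Constant Gaussian curvature foliations and Schl\"afli formulas of hyperbolic 3-manifolds, arXiv preprint, 2019.

\bibitem[Maz21]{Maz21} F. Mazzoli, The dual Bonahon--Schl\"afli formula, \emph{Algebr. Geom. Topol.} 21 (2021).

\bibitem[McM90]{McM90} C. McMullen, Iteration on Teichm\"uller space, \emph{Invent. Math.} 99 (1990).

\bibitem[RS99]{RS99} I. Rivin and J.-M. Schlenker, The Schl\"afli formula in Einstein manifolds with boundary, \emph{Electron. Res. Announc. Amer. Math. Soc.} 5 (1999).

\bibitem[Sch06]{Sch06} J.-M. Schlenker, Hyperbolic manifolds with convex boundary, \emph{Invent. Math.} 163 (2006).

\bibitem[Sch13]{Sch13} J.-M. Schlenker, The renormalized volume and the volume of the convex core of quasifuchsian manifolds, \emph{Math. Res. Lett.} 20 (2013).

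\bibitem[Sul81]{Sul81} D. Sullivan, Travaux de Thurston sur les groupes quasi-fuchsiens et les vari\'et\'es hyperboliques de dimension 3 fibr\'ees sur $S^1$, S\'eminaire Bourbaki 1979/80, Lecture Notes in Math. 842, Springer, 1981.

\end{thebibliography}

\end{document}
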